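# On the homogeneous bundle of Chen and Hacon for surfaces of general type with $p_g=q=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a cohomological criterion for the multiplication by $-1$ on the Albanese surface to lift to a surface with $p_g=q=2$, for any degree of the Albanese map. We apply it to the first open case, $K^2=7$. There the homogeneous bundle of Chen and Hacon is nonzero. If it has rank one, then it has order $3$, $4$ or $6$, and the surface has torsion free homology and is birational to a divisor in a hyperelliptic threefold. For $K^2\geq 7$ we also determine the primes $p$ for which the Albanese map induces an isomorphism of pro-$p$ fundamental groups.

## Introduction

Let $S$ be a minimal complex surface of general type with $p_g=q=2$, whose Albanese map $\alpha:S\to A$ is surjective of degree $d$. Surjectivity is automatic for $K_S^2\neq 8$, see [Zu].

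The case $K_S^2=4$ is classified in [CMP]. Alessandro and Catanese [AC] described several families with $K_S^2=5,6$ by Heisenberg invariant equations, and Du, Jiang and Zhang [DJZ] completed the classification for these two values. For $K_S^2=7$ two constructions are known:

- Rito's surfaces, with $d=2$ ([Ri], [PePi]);
- the PP7 surfaces, with $d=3$ ([CF], [PiPo]).

Both [AC] and [DJZ] start from an exact sequence due to Chen and Hacon [CH]. Write $\alpha_*\omega_S=\mathcal O_A\oplus\mathfrak F$. By [DJZ, Theorem 3.1 and Section 4], unless $K_S^2=8$ and $S$ is isogenous to a product, $\mathfrak F$ is M-regular and there is an exact sequence
$$0\to\mathfrak H\to\mathcal L\to\mathfrak F\to0.\tag{$\bullet$}$$
Here $\mathfrak H$ is a homogeneous bundle and $\mathcal L$ is the Fourier–Mukai transform of a negative definite line bundle.

Chen and Hacon asked whether $\mathfrak H$ can be nonzero, and the AC3 surfaces of [AC] show that it can. In [DJZ] the index theorem is used to prove that $\operatorname{rank}\mathfrak H\geq1$ for $K_S^2=8$ and $\operatorname{rank}\mathfrak H\geq 2$ for $K_S^2=9$. The index theorem does not give such a bound for $K_S^2=7$.

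Our first result says that $\mathfrak H$ can force a symmetry of $S$. We do not use the structure theorems for covers of low degree, so there is no Gorenstein assumption and no restriction on $d$. A *reflection* of $A$ is a map $z\mapsto c-z$.

**Theorem 1.** *Assume that $\mathfrak F$ is M-regular and that one of the following holds:*

1. *$\mathfrak H$ is a direct sum (possibly empty) of pairwise distinct line bundles of order $2$;*
2. *$K_S^2\leq7$, $\mathfrak H$ has rank one, and $H_1(S,\mathbb Z)$ has torsion.*

*Then a reflection of $A$ lifts to an involution of $S$ acting trivially on $H^0(K_S)$.*

The main application is the following.

**Theorem 2.** *Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K_S^2=7$, and assume that $\operatorname{rank}\mathfrak H\leq1$. Then:*

1. *$\mathfrak H$ is a line bundle of order $\nu\in\{3,4,6\}$, and $H_1(S,\mathbb Z)\cong\mathbb Z^4$;*
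2. *$S$ is birational to a divisor in a hyperelliptic threefold $(\tilde A\times E)/(\mathbb Z/\nu)$, where $\tilde A\to A$ is the cyclic isogeny defined by $\mathfrak H$, and $\mathbb Z/\nu$ acts faithfully on the $1$-form of the elliptic curve $E$;*
3. *$d\neq3$; moreover $3\mid d$ if $\nu=3$, and $2\mid d$ if $\nu=4$.*

Rito's surfaces satisfy the hypothesis of Theorem 2, while $\mathfrak H$ has rank $2$ for the PP7 surfaces. Part 3 uses a topological statement.

**Theorem 3.** *Assume that $K_S^2\geq7$ and that $\alpha$ is surjective, and let $p$ be a prime. Then $\alpha$ induces an isomorphism between the pro-$p$ completions of $\pi_1(S)$ and $\pi_1(A)$ if and only if $p\nmid d$ and $H_1(S,\mathbb Z)$ has no $p$-torsion.*

By contrast, the CHPP surfaces, with $K^2=5$ and $d=3$, have fundamental group $\mathbb Z^4$ [AC].

These results fall short of the goal of classifying the surfaces with $K_S^2=7$. We do not treat the case $\operatorname{rank}\mathfrak H\geq2$ beyond Theorem 1 and Proposition 4.1, and in rank one the following remains open.

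**Question.** Under the hypothesis of Theorem 2, can $d\geq4$ occur?

## 1. Some basic notation

**1)** We identify $\hat A=\operatorname{Pic}^0(A)$ with $\operatorname{Pic}^0(S)$. A sheaf $\mathcal M$ on $A$ is *M-regular* if $H^2(\mathcal M\otimes\xi)=0$ for all $\xi\in\hat A$, and $H^1(\mathcal M\otimes\xi)=0$ for all but finitely many $\xi$. A nonzero M-regular sheaf is continuously globally generated [PaPo], hence it has $\chi\geq1$.

**2)** Let $L$ be an ample line bundle on $\hat A$, set $\delta:=h^0(L)$, and let $\hat L$ be its Fourier–Mukai transform. We call $\mathcal L=(-1)^*\hat L^\vee$ an *elementary bundle*. By [Mu] it has the following properties.

- It has rank $\delta$. For all $\xi\in\hat A$ we have $h^0(\mathcal L\otimes\xi)=1$ and $h^i(\mathcal L\otimes\xi)=0$ for $i>0$.
- The classes $c_1(\mathcal L)$ and $c_1(L)$ determine each other.
- Twisting $L$ by an element of $\operatorname{Pic}^0(\hat A)$ translates $\mathcal L$.

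Since $(-1)^*\mathcal L$ is elementary with the same $c_1$, we obtain:

$(*)$ *If $\mathcal L_1,\mathcal L_2$ are elementary bundles with the same $c_1$, then they have the same rank, and $\mathcal L_2\cong\iota^*\mathcal L_1$ for some reflection $\iota$.*

Let $\phi:A'\to A$ be the isogeny of degree $\delta^2$ defined by $L$, where $A'=\hat A$. Then $\phi^*\mathcal L\cong V^\vee\otimes\mathcal O_{A'}(D)$, with $D$ algebraically equivalent to $L$ and $\dim V=\delta$. The components of the pull-back of the nonzero section of $\mathcal L\otimes\xi$ form a basis of $H^0(\mathcal O_{A'}(D)\otimes\phi^*\xi)$.

**3)** Let $\mathcal M$ be M-regular with $\chi(\mathcal M)=1$. The Fourier–Mukai transform of its derived dual is, up to shift, a torsion free sheaf of rank one. Transforming back shows that $\mathcal M$ is the quotient of an elementary bundle by a homogeneous bundle ([CH, Section 3], [DJZ, Section 4]). For $\mathcal M=\mathfrak F$ this is $(\bullet)$, so that
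$$\operatorname{rank}\mathfrak H=\delta-d+1 .$$

**4)** Let $\omega_0$ be the pull-back to $S$ of a nonzero $2$-form on $A$. We take $\mathfrak F$ to be the kernel of the trace map, so $H^0(K_S)=\langle\omega_0,s_0\rangle$ with $H^0(\mathfrak F)=\langle s_0\rangle$. We set
$$\psi:=s_0/\omega_0\in\mathbb C(S).$$

By Grothendieck duality and Grauert–Riemenschneider vanishing,
$$R\alpha_*\mathcal O_S=\mathcal O_A\oplus R\mathcal Hom(\mathfrak F,\mathcal O_A).$$
Hence $(\bullet)$ gives
$$R^1\alpha_*\mathcal O_S=\operatorname{coker}(\mathcal L^\vee\to\mathfrak H^\vee).\tag{1.1}$$

**5)** We denote by $A^0\subset A$ the complement of the finite set over which $\alpha$ is not finite. For $s\in H^0(K_S)$ we have the symmetric bilinear form
$$B_s(u,v):=\operatorname{Tr}\big(uv\,s/\omega_0\big)$$
on the bundle $\alpha_*\mathcal O_S|_{A^0}=\mathcal O\oplus\mathfrak F^\vee$. At the generic point, $B_{\omega_0}^{-1}B_{s_0}$ is multiplication by $\psi$.

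## 2. Bilinear forms and elementary bundles

The next lemma is the Fourier–Mukai counterpart of the classical fact that $\theta(z+a)\theta(z-a)$ is an even function.

**Lemma 2.1.** *Let $\mathcal L$ be an elementary bundle and $\iota$ a reflection. Pulling back by $\iota$ and then exchanging the two factors acts as the identity on $H^0(\mathcal L\otimes\iota^*\mathcal L)$.*

*Proof.* For any bundle $\mathcal N$, let $j$ denote this operation on $H^0(\mathcal N\otimes\iota^*\mathcal N)$.

We use [PaPo, Theorem 2.5]. It says that if $\mathcal M$ is M-regular, and $\mathcal N$ is a bundle all of whose twists by $\hat A$ have no higher cohomology, then the map
$$\bigoplus_{\xi\in\hat A}H^0(\mathcal M\otimes\xi)\otimes H^0(\mathcal N\otimes\xi^{-1})\to H^0(\mathcal M\otimes\mathcal N)$$
is surjective. Take $\mathcal M=\mathcal L$ and $\mathcal N=\iota^*\mathcal L$.

Let $e_\xi$ generate $H^0(\mathcal L\otimes\xi)$. Since $\iota^*\xi\cong\xi^{-1}$, the section $\iota^*e_\xi$ generates $H^0(\iota^*\mathcal L\otimes\xi^{-1})$. So $H^0(\mathcal L\otimes\iota^*\mathcal L)$ is spanned by the elements $(e_\xi\otimes\iota^*e_\xi)/t_\xi$, where $t_\xi$ is a trivializing section of $\xi\otimes\iota^*\xi$.

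The numerator is clearly $j$-invariant. The section $j(t_\xi)$ is a constant multiple of $t_\xi$, and evaluation at a fixed point of $\iota$ shows that the constant is $1$. $\square$

**Corollary 2.2.** *Assume that $\mathfrak H$ is a direct sum of pairwise distinct line bundles of order $2$. Then there are a reflection $\iota$ and an $\iota$-linearization of $\mathfrak F$ such that every section of $S^2\mathfrak F$ is invariant.*

*Proof.* By $(*)$ there is a reflection $\iota$ with $\iota^*\mathcal L\cong\mathcal L$. As $\mathcal L$ is simple, this isomorphism can be scaled to a linearization. By Lemma 2.1 every section of $S^2\mathcal L$ is invariant.

Each summand $\eta$ of $\mathfrak H$ satisfies $\iota^*\eta\cong\eta$ and $\dim\operatorname{Hom}(\eta,\mathcal L)=1$. So the linearization preserves $\mathfrak H$ and descends to $\mathfrak F$. It remains to show that $H^0(S^2\mathcal L)\to H^0(S^2\mathfrak F)$ is surjective.

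Consider the complex
$$0\to\Lambda^2\mathfrak H\to\mathfrak H\otimes\mathcal L\to S^2\mathcal L\to S^2\mathfrak F\to0 .$$
It is right exact, and it is exact on $A^0$. Its first three terms are locally free and $A$ is a smooth surface, so it is exact by the acyclicity lemma of Peskine and Szpiro.

Now $H^1(\mathfrak H\otimes\mathcal L)=0$. Also $H^2(\Lambda^2\mathfrak H)=0$, since $\Lambda^2\mathfrak H$ is a sum of nontrivial elements of $\hat A$. Surjectivity follows. $\square$

## 3. The construction of the involution

**Lemma 3.1.** *Assume that $\mathfrak F$ is M-regular. Then there is no field strictly between $\mathbb C(A)$ and $\mathbb C(S)$. If the coefficients of the characteristic polynomial of $\psi$ over $\mathbb C(A)$ are invariant under a reflection $\iota$, then $\iota$ lifts to an involution of $S$ acting trivially on $H^0(K_S)$.*

*Proof.* Let $\alpha_1:S_1\to A$ be a smooth model of a strictly intermediate field. The trace exhibits $\alpha_{1*}\omega_{S_1}$ as a direct summand of $\alpha_*\omega_S$. Hence $\mathfrak F$ is a direct sum of two nonzero M-regular sheaves, which contradicts $\chi(\mathfrak F)=1$.

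The function $\psi$ is nonzero and has trace zero, so $\psi\notin\mathbb C(A)$. Thus $\mathbb C(S)=\mathbb C(A)(\psi)$, and the characteristic polynomial of $\psi$ is its minimal polynomial. Therefore $\iota^*$ extends to an involution of $\mathbb C(S)$ fixing $\psi$. This involution is biregular, because $S$ is minimal. It fixes $\omega_0$, hence also $s_0=\psi\,\omega_0$. $\square$

**Proof of Theorem 1, case 1.** Take $\iota$ as in Corollary 2.2. For $s\in H^0(K_S)$, the composition
$$R\mathcal Hom(\mathfrak F,\mathcal O_A)\to R\alpha_*\mathcal O_S\xrightarrow{\ s\ }\alpha_*\omega_S\to\mathfrak F$$
is an element of $H^0(\mathfrak F\otimes^L\mathfrak F)$. Its image in $H^0(S^2\mathfrak F)$ restricts on $A^0$ to the form $B_s|_{\mathfrak F^\vee}$. This form is therefore invariant.

The section $s_0$ spans $H^0(\mathfrak F)$, so it is invariant or anti-invariant. Changing the sign of the linearization does not affect $S^2\mathfrak F$, so we may assume that $s_0$ is invariant.

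Linearize $\mathcal O\oplus\mathfrak F^\vee$ so that the section $1$ is invariant. For a local section $u$ of $\mathfrak F^\vee$ we have
$$B_{\omega_0}(1,1)=d,\qquad B_{\omega_0}(1,u)=0,\qquad B_{s_0}(1,1)=0,\qquad B_{s_0}(1,u)=\langle s_0,u\rangle .$$
So $B_{\omega_0}$ and $B_{s_0}$ are both invariant. Hence the characteristic polynomial of $B_{\omega_0}^{-1}B_{s_0}$ is invariant, and Lemma 3.1 applies. $\square$

In the second case we remove $\mathfrak H$ by twisting with a torsion line bundle.

**Lemma 3.2.** *Assume $K_S^2\leq7$, and let $\tau\notin\operatorname{Pic}^0(S)$ be a torsion line bundle. Then $\alpha_*(\omega_S\otimes\tau)$ is M-regular, with the same Chern character as $\alpha_*\omega_S$.*

*Proof.* The higher direct images vanish, so Grothendieck–Riemann–Roch gives the assertion on the Chern character. Clearly $H^2(\omega_S\otimes\tau\otimes\xi)=0$ for all $\xi\in\hat A$.

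Suppose that $H^1(\omega_S\otimes\tau\otimes\xi)\neq0$ for infinitely many $\xi$. By Beauville's theorem [Be2], there are then a fibration $f:S\to B$ with $g(B)\geq1$ and a line bundle in $\tau\otimes\hat A$ which is trivial on the general fibre of $f$.

Since $\alpha$ is surjective, $g(B)=1$. The line bundle comes from a character of the orbifold fundamental group of $f$ which does not factor through $\pi_1(B)$. So $f$ has at least two multiple fibres.

Their multiplicities $m_i$ divide $g-1$, where $g$ is the genus of the fibres. Hence $g\geq3$ and $\sum(1-1/m_i)\geq1$. Take a finite cover $B'\to B$ which is étale in the orbifold sense. It induces an étale cover of $S$, to which we apply Arakelov's inequality $K^2\geq8(g-1)(g(B')-1)$, see [Be1]. This gives
$$K_S^2\geq4(g-1)\sum\Big(1-\frac1{m_i}\Big)\geq8,$$
a contradiction. $\square$

**Proof of Theorem 1, case 2.** Choose $\tau$ as in Lemma 3.2 and set $\mathcal L_\pm:=\alpha_*(\omega_S\otimes\tau^{\pm1})$. These sheaves are M-regular of rank $d$, with $\chi=1$ and $c_1=c_1(\mathcal L)$.

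By Section 1, 3), each of them is the quotient of an elementary bundle by a homogeneous bundle, and by $(*)$ this elementary bundle has rank $\delta$. But $\delta=d$, since $\mathfrak H$ has rank one. So $\mathcal L_+$ and $\mathcal L_-$ are themselves elementary. By $(*)$ we may identify $\mathcal L_-$ with $\iota^*\mathcal L_+$ for a reflection $\iota$.

On $A^0$ we have $\mathcal L_\mp^\vee=\alpha_*\tau^{\pm1}$, and the formula for $B_s$ defines a pairing between these two bundles. It extends to a section
$$B_s\in H^0(A,\mathcal L_+\otimes\iota^*\mathcal L_+).$$
Lemma 2.1 says that $\iota^*B_s={}^tB_s$.

Now $B_{\omega_0}^{-1}B_{s_0}$ is multiplication by $\psi$ on $\alpha_*\tau$. Its pull-back by $\iota$ is ${}^tB_{\omega_0}^{-1}\,{}^tB_{s_0}$, which is multiplication by $\psi$ on $\alpha_*\tau^{-1}$. Both operators have the same characteristic polynomial as $\psi$. So this polynomial is $\iota$-invariant, and Lemma 3.1 applies. $\square$

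## 4. The fixed locus of the involution

**Proposition 4.1.** *Let $\sigma$ be an involution of $S$ which lifts a reflection and acts trivially on $H^0(K_S)$. Then $K_S^2\leq8$. Moreover:*

- *if $K_S^2=8$, the fixed locus of $\sigma$ consists of $20$ points;*
- *if $K_S^2=7$, then $\sigma$ fixes exactly one curve $C$, which has positive genus, satisfies $C^2=-1$, and is contracted by $\alpha$.*

*Proof.* Let $k$ be the number of isolated fixed points and let $C$ be the divisorial part of the fixed locus. The components of $C$ are smooth and disjoint. They are contracted by $\alpha$, so each has negative self-intersection.

The involution acts by $-1$ on $H^1(S,\mathbb C)$ and trivially on $H^{2,0}(S)$. Let $t$ be its trace on $H^{1,1}(S)$, a space of dimension $14-K_S^2$. The holomorphic and the topological Lefschetz formulae read
$$k-K_S\cdot C=20,\qquad k-K_S\cdot C-C^2=14+t .$$
Hence
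$$0\leq-C^2=t-6\leq8-K_S^2,\qquad C^2\equiv K_S^2\pmod 2 .$$

So $K_S^2\leq 8$. If $K_S^2=8$, then $C=0$ and $k=20$. If $K_S^2=7$, then $C^2=-1$, so $C$ is irreducible, and it is not rational because $S$ is minimal. $\square$

**Proposition 4.2.** *If $K_S^2=7$ and $\operatorname{rank}\mathfrak H\leq1$, there is no involution as in Proposition 4.1.*

*Proof.* Suppose that $\sigma$ exists, and set $p:=\alpha(C)$. Since $C$ has positive genus, $p$ lies in the support of $R^1\alpha_*\mathcal O_S$.

By (1.1), $\mathfrak H$ is then a line bundle, and the section of $\mathcal L\otimes\mathfrak H^{-1}$ has a nonempty finite zero scheme. By Section 1, 2), a translate of $|D|$ has a nonempty finite base scheme. This happens only for a polarization of type $(1,2)$, and the base scheme then has length $4=\deg\phi$ (see [AC, Section 1]).

Therefore $d=\delta=2$ and $R^1\alpha_*\mathcal O_S=\mathbb C_p$. So $\mathfrak F=N\otimes\mathcal I_p$ for a line bundle $N$, and $\chi(\mathfrak F)=1$ gives $N^2=4$.

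Near $p$ the Stein factorization of $\alpha$ has an equation $w^2=f(z_1,z_2)$, where the reflection is $z\mapsto-z$. We may choose the local generator $w$ of $N^{-1}$ so that $\sigma^*w=\pm w$. Then $f$ is even, so its multiplicity at $p$ is an even number $2m$.

The singularity is not rational, hence $m\geq2$. In the canonical resolution of the double cover, a point of multiplicity $2m_i$ or $2m_i+1$ contributes $m_i(m_i-1)/2$ to the length of $R^1\alpha_*\mathcal O_S$ [BHPV, V.22]. This length is $1$. Thus $m=2$, and $m_i=1$ for all the other centres, including the infinitely near ones.

The canonical divisor of the canonical resolution is therefore the pull-back of $N-E_p$, where $E_p$ is the total exceptional divisor over $p$. It is nef over $A$, and every rational curve is contracted in $A$. So the canonical resolution is minimal, and
$$K_S^2=2(N-E_p)^2=6,$$
a contradiction. $\square$

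## 5. The pro-$p$ fundamental group

The isotropy argument below is a mod $p$ version of one used for $4$-manifolds with free Abelian fundamental group, see [KL]. The passage from cohomology to completions follows Stallings [St].

**Proof of Theorem 3.** Set $\pi:=\pi_1(S)$, and let $\Gamma$ be the kernel of the surjection $\pi\to\pi_1(A)$. Since $H^2(\pi,\mathbb F_p)$ injects into $H^2(S,\mathbb F_p)$, we have an exact sequence
$$0\to H^1(A,\mathbb F_p)\to H^1(S,\mathbb F_p)\to\operatorname{Hom}(\Gamma,\mathbb F_p)^\pi\to H^2(A,\mathbb F_p)\xrightarrow{\alpha^*}H^2(S,\mathbb F_p).$$

If the middle term vanishes, then $\Gamma$ has trivial image in every finite $p$-group quotient of $\pi$. So the map on completions is an isomorphism.

If it does not vanish, then $\pi\to\mathbb Z^4$ factors through a surjection onto a central extension of $\mathbb Z^4$ by $\mathbb Z/p$. Such an extension is residually a finite $p$-group, so the map on completions is not injective.

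Hence we have an isomorphism if and only if $H_1(S,\mathbb Z)$ has no $p$-torsion and $\alpha^*$ is injective on $H^2(A,\mathbb F_p)$.

Assume that there is no $p$-torsion. Then
$$\dim H^2(S,\mathbb F_p)=b_2(S)=18-K_S^2\leq11 .$$
The map $\alpha^*$ multiplies the intersection form by $d$. If $p\nmid d$, it is therefore injective. If $p\mid d$, its image is totally isotropic, so it has dimension at most $5$, whereas $\dim H^2(A,\mathbb F_p)=6$. $\square$

## 6. The case $K^2=7$ with $\mathfrak H$ of rank at most one

**Proof of Theorem 2.** As $K_S^2=7$, the map $\alpha$ is surjective and $\mathfrak F$ is M-regular.

*Part 1.* By Theorem 1 and Proposition 4.2, the bundle $\mathfrak H$ is nonzero, it is not of order $2$, and $H_1(S,\mathbb Z)$ is torsion free.

Write $\mathfrak H=\eta\in\hat A$. By $(\bullet)$, $H^1(\mathfrak F\otimes\xi)=H^2(\eta\otimes\xi)$. This space has dimension $1$ for $\xi=\eta^{-1}$, and it vanishes otherwise. In particular $\eta$ is nontrivial, since $q(S)=2$.

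By Hodge theory, the nontrivial unitary characters $\chi$ of $\pi_1(A)$ with $H^1(S,\mathbb C_\chi)\neq0$ are exactly $\eta$ and $\eta^{-1}$. They have finite order $\nu$ by [Si]. The set $\{\eta,\eta^{-1}\}$ is stable under Galois conjugation of the values of the characters, so $\varphi(\nu)\leq2$. Hence $\nu\in\{3,4,6\}$.

*Part 2.* The cover $\tilde S:=S\times_A\tilde A$ has irregularity $3$, and its deck group $G=\mathbb Z/\nu$ acts on the additional $1$-form by a faithful character.

Let $E$ be the quotient of $\operatorname{Alb}(\tilde S)$ by the maximal Abelian subvariety on which the linear part of $G$ acts trivially. Then $E$ is an elliptic curve, and we get a $G$-equivariant morphism $\tilde S\to\tilde A\times E$.

Its image is not birational to $\tilde A$ under the first projection, because the form coming from $E$ is not pulled back from $\tilde A$. By Lemma 3.1, the induced map $S\to(\tilde A\times E)/G$ is birational onto its image.

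*Part 3.* Suppose that $\nu$ is a power of a prime $p$. Then the pro-$p$ completion of $\pi_1(\tilde S)$ is an open subgroup of that of $\pi_1(S)$, and it surjects onto $\mathbb Z_p^6$. So the completion of $\pi_1(S)$ is not $\mathbb Z_p^4$. Theorem 3 and part 1 give $p\mid d$.

Finally suppose $d=3$, so that $\delta=3$. Here we follow the analysis of triple covers in [AC].

By (1.1) the base locus of $|D|$ is finite. It is then empty, since $D$ is of type $(1,3)$. So $\mathfrak F$ is locally free, and by [Mi] the Stein factorization of $\alpha$ is defined by a nonzero section of $S^3\mathfrak F\otimes(\det\mathfrak F)^{-1}$.

Set $\mathfrak F':=\phi^*\mathfrak F$ and $\mathcal O_{A'}(M):=\phi^*\mathfrak H$. We have the exact sequence
$$0\to S^2V^\vee\otimes\mathcal O_{A'}(2M-D)\to S^3V^\vee\otimes\mathcal O_{A'}(M)\to S^3\mathfrak F'\otimes(\det\mathfrak F')^{-1}\to0 .$$
Since $H^1(\mathcal O_{A'}(2M-D))=0$, the bundle $\mathcal O_{A'}(M)$ is trivial and our section comes from a cubic form $F(y)$.

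Thus the irreducible surface $S':=S\times_AA'$ is birational to
$$X':=\Big\{F(y)=0,\ \sum_j x_j(z)\,y_j=0\Big\}\subset\mathbb P^2\times A',$$
where $x_1,x_2,x_3$ is a basis of $H^0(\mathcal O_{A'}(D))$. The form $F$ is irreducible, because the generic fibre of $X'\to A'$ is integral. So $X'$ is an integral Gorenstein surface, finite over $A'$.

Let $H$ be the hyperplane class of $\mathbb P^2$. Then $\omega_{X'}=\mathcal O_{X'}(H+D)$ is ample. The volume of a resolution of $X'$ is at most $\omega_{X'}^2$, so
$$63=K_{S'}^2\leq 3H\cdot(H+D)^3=54,$$
a contradiction. $\square$

## References

[AC] M. Alessandro, F. Catanese, *On the components of the Main Stream of the moduli space of surfaces of general type with $p_g=q=2$*, arXiv:2212.14872.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

[Be1] A. Beauville, *L'inégalité $p_g\geq 2q-4$ pour les surfaces de type général*, Bull. Soc. Math. France 110 (1982).

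[Be2] A. Beauville, *Annulation du $H^1$ pour les fibrés en droites plats*, Lecture Notes in Math. 1507, Springer, 1992.

[CF] N. Cancian, D. Frapporti, *On semi-isogenous mixed surfaces*, Math. Nachr. 291 (2018).

[CH] J. A. Chen, C. D. Hacon, *A surface of general type with $p_g=q=2$ and $K_X^2=5$*, Pacific J. Math. 223 (2006).

[CMP] C. Ciliberto, M. Mendes Lopes, R. Pardini, *The classification of minimal irregular surfaces of general type with $K^2=2p_g$*, arXiv:1307.6228.

[DJZ] J. Du, Z. Jiang, G. Zhang, *Cohomological rank functions and surfaces of general type with $p_g=q=2$*, arXiv:2309.05097.

[KL] P. Kirk, C. Livingston, *The Hausmann–Weinberger 4-manifold invariant of abelian groups*, Proc. Amer. Math. Soc. 133 (2005).

[Mi] R. Miranda, *Triple covers in algebraic geometry*, Amer. J. Math. 107 (1985).

[Mu] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

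[PaPo] G. Pareschi, M. Popa, *Regularity on abelian varieties I*, J. Amer. Math. Soc. 16 (2003).

[PePi] M. Penegini, R. Pignatelli, *Note on a family of surfaces with $p_g=q=2$ and $K^2=7$*, arXiv:2012.05636.

[PiPo] R. Pignatelli, F. Polizzi, *A family of surfaces with $p_g=q=2$, $K^2=7$ and Albanese map of degree 3*, arXiv:1604.07685.

[Ri] C. Rito, *New surfaces with $K^2=7$ and $p_g=q\leq2$*, arXiv:1506.09117.

[Si] C. Simpson, *Subspaces of moduli spaces of rank one local systems*, Ann. Sci. École Norm. Sup. 26 (1993).

[St] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965).

[Zu] F. Zucconi, *Surfaces with $p_g=q=2$ and an irrational pencil*, arXiv:math/0110204.
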